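\documentclass[english]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\lra}{\longrightarrow}
\newcommand{\into}{\hookrightarrow}
\newcommand{\iso}{\stackrel{\sim}{\rightarrow}}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\barM}{\overline{M}}
\newcommand{\barQQ}{\overline{\Q}}
\newcommand{\barrho}{\overline{\rho}}
\newcommand{\Favoid}{F^{(\mathrm{avoid})}}

\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\WD}{WD}

\newtheorem{ithm}{Theorem}
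\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Potential automorphy of pure compatible systems]{A short proof of potential automorphy for pure compatible systems.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Patrikis and Taylor showed that a weakly compatible system of $l$-adic representations which is pure, regular, totally odd and polarizable is potentially automorphic, whether or not it is irreducible. We give a simpler proof. Their argument first constructs CM fields of definition for the system and its sub-representations. We need no such fields, and instead compare two duality operations on the sub-representations of one $l$-adic representation. As a result purity is required for only one complex embedding of the coefficients. If the base field is totally real and the coefficients are real, it is required at only one suitable prime.
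\end{abstract}

\maketitle

\section*{Introduction.}

The purpose of this note is to simplify the proof of the main theorem of \cite{pt}.

Let $F$ and $M$ be number fields and let $S$ be a finite set of primes of $F$. Following \cite{blggt}, a {\em weakly compatible system} $\CR$ of rank $n$, with coefficients in $M$ and unramified outside $S$, assigns to each prime $\lambda|l$ of $M$ a continuous semi-simple representation
\[ r_\lambda: G_F \lra \GL_n(\barM_\lambda), \]
subject to three conditions.
\begin{itemize}
\item For each prime $v \notin S$ there is a polynomial $Q_v \in M[X]$ such that, whenever $v \nmid l$, the representation $r_\lambda$ is unramified at $v$ and $\det(X-r_\lambda(\Frob_v))=Q_v(X)$.
\item At a prime $v|l$ the representation $r_\lambda$ is de Rham, and it is crystalline if $v \notin S$.
\item For each $\tau:F \into \barM$ there is a multiset $H_\tau$ which gives the $\tau$-Hodge--Tate numbers of $r_\lambda$, for every $\lambda$ and every $M$-embedding $\barM \into \barM_\lambda$.
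\end{itemize}

Our main goal is the following statement. (See theorem \ref{potaut} and corollary \ref{lfn}.)

\begin{ithm}\label{thma} Let $F$ be totally real and let $\CR$ be a weakly compatible system as above. Make the following assumptions.
\begin{enumerate}
\item {\bf (Purity at one embedding)} For some integer $w$ and some $\imath_0:\barM \into \C$, we have $|\imath_0\alpha|^2=(\#k(v))^w$ whenever $v \notin S$ and $Q_v(\alpha)=0$.
\item {\bf (Regularity)} No $H_\tau$ has a repeated element.
\item {\bf (Odd essential self-duality)} There is a weakly compatible system of characters $\{\mu_\lambda\}$ such that either every $r_\lambda$ maps to $\GSp_n$ with multiplier $\mu_\lambda$ and the $\mu_\lambda$ are totally odd, or every $r_\lambda$ maps to $\GO_n$ with multiplier $\mu_\lambda$ and the $\mu_\lambda$ are totally even.
\end{enumerate}
Then $\CR$ becomes automorphic over a finite, Galois, totally real extension $F'/F$: its restriction to $G_{F'}$ is a direct sum of systems attached to regular algebraic cuspidal automorphic representations. For every $\imath:M \into \C$ the function $L^S(\imath\CR,s)$ continues meromorphically to $\C$ and has the expected functional equation.
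\end{ithm}

This is the main theorem of \cite{pt}, except that there (1) is assumed for all $\imath_0$. We also prove its general form, theorem 2.1 of \cite{pt}, which treats several systems at once over a CM field and gives some control over $F'$.

For irreducible systems the theorem is proved in \cite{blggt}, with no purity hypothesis. In general one applies the results of that paper to each constituent of a single $r_\lambda$. The difficulty is that the duality might permute the constituents non-trivially, and what has to be shown is that \vspace{2mm}

\noindent {\em above each $l$ in a set of positive Dirichlet density there is a prime $\lambda$ for which the pairing on $r_\lambda$ is non-degenerate on every sub-representation.} \vspace{2mm}

\noindent Patrikis and Taylor, building on \cite{patrikis}, prepare for this with four results (lemmas 1.1--1.4 of \cite{pt}). A compatible system descends to the field generated by its Frobenius polynomials. For a pure system this field is CM, and Hodge symmetry holds. The multiplier has Hodge--Tate number $w$, by the classification of algebraic characters. Finally there is a larger CM field over whose completions all sub-representations are defined. They then work at the primes of that field which are fixed by complex conjugation. We know of no other proof, and recent papers such as \cite{fw} and \cite{dai} continue to rely on this one.

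We use none of these four results. Pick one $Q_v$ with distinct roots, and pick $l$ so that some $\sigma \in G_{\Q_l}$ acts as complex conjugation on these roots, on $M$ and on $F$. A sub-representation $\rho$ of $r_\lambda$ then has two duals inside $r_\lambda$, namely a dual $\rho^*$ coming from the pairing and a dual $\rho^\dagger$ coming from purity. We have $\rho^\dagger \cong \rho$ because they have the same eigenvalues at $v$, and $\rho^\dagger \cong \rho^*$ because they have the same Hodge--Tate numbers. (See lemma \ref{two}.) Everything takes place over $\barQQ_l$, so no question of rationality arises. The two duals are compared with each other, so no Hodge--Tate number has to be computed.

As the argument does not ask for a CM field of coefficients, one embedding $\imath_0$ is enough. For real coefficients it even suffices to examine one polynomial. (See theorem \ref{oneprime}.)

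\begin{ithm}\label{thmb} In theorem \ref{thma} replace (1) by the following assumption: for some $\imath_0:\barM \into \C$ all the $\imath_0Q_v$ lie in $\R[X]$, and for one prime $v$, outside the exceptional sets of $\CR$ and $\{\mu_\lambda\}$, the roots $\alpha$ of $Q_v$ are distinct and satisfy $|\imath_0\alpha|^2=\imath_0\mu_\lambda(\Frob_v)$. Then the same conclusions hold, and $\CR$ is pure.
\end{ithm}

Several of the ideas that we use are due to others. From \cite{pt} we keep the overall strategy, the use of primes whose Frobenius is a complex conjugation, and the identification of a constituent by its Hodge--Tate numbers. Frobenius elements with distinct eigenvalues appear in lemma 5.3.1 of \cite{blggt}, and through it in \cite{pt}, where they serve to construct fields of definition. Closest to our use of them is a step of Feng and Whitmore (see section 1.2 of \cite{fw}, which credits \cite{xia}). Working with the CM fields of \cite{pt}, they use such an element to identify the conjugate of a tensor factor with a twist of its dual. Our contribution is to see that a comparison of this kind makes the theory of fields of definition unnecessary. The deep theorems of \cite{blggt} on which \cite{pt} rests are needed here too. They are stated at the start of section \ref{apps}.

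Our conventions are those of \cite{blggt}. We write $q_v=\#k(v)$, and $\Frob_v$ is a geometric Frobenius. Thus the cyclotomic character satisfies $\epsilon_l(\Frob_v)=q_v^{-1}$, and its Hodge--Tate number is $-1$. Totally real fields count as CM fields. For a CM field $F$ we write $F^+$ for the maximal totally real subfield and $c$ for complex conjugation, either on $F$ or as an element of $G_{F^+}$. If $\rho$ is a representation of $G_F$ over $\barQQ_l$, then $\barrho$ is its semi-simplified reduction, $\rho^c(g)=\rho(cgc)$, and ${}^\sigma\rho$ is obtained by applying $\sigma \in G_{\Q_l}$ to matrix entries. References to \cite{pt} are to the arXiv version.

\section{Sub-representations in a compatible system.}\label{subs}

We begin with some terminology. Throughout $F$ is a CM field.

Let $\CR$ be a weakly compatible system for $G_F$ with coefficients in $M$. An embedding $j:M \into \barQQ_l$ determines a prime $\lambda$, and lets us view $r_\lambda$ as a representation over $\barQQ_l$ with Frobenius polynomials $jQ_v$. We call this the {\em member} of $\CR$ at $j$. We call $\CR$ {\em $\imath_0$-pure} of weight $w$ if it satisfies condition (1) of theorem \ref{thma}, {\em pure} if it does so for every $\imath_0$, and {\em regular} if it satisfies condition (2).

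If $\rho$ is a de Rham representation of $G_F$ over $\barQQ_l$ and $\tau:F \into \barQQ_l$, let $\HT_\tau(\rho)$ be the multiset of its $\tau$-Hodge--Tate numbers. For $\sigma \in G_{\Q_l}$, transport of structure gives
\begin{equation}\label{transport}
\HT_\tau(\rho^c)=\HT_{\tau c}(\rho), \qquad \HT_\tau({}^\sigma\rho)=\HT_{\sigma^{-1}\tau}(\rho).
\end{equation}

Let $r$ be a representation of $G_F$ on a $\barQQ_l$-vector space $V$ and let $\mu$ be a character of $G_{F^+}$. The pair $(r,\mu)$ is {\em totally odd, polarized} if for each complex conjugation $c \in G_{F^+}$ there is a non-degenerate symmetric pairing on $V$ with
\begin{equation}\label{pairing}
\langle r(g)x, r(cgc)y\rangle = \mu(g)\langle x,y\rangle \qquad (g \in G_F),
\end{equation}
and if moreover $\mu(c)=-1$ when $F$ is imaginary. A pair $(\CR,\CM)$ of weakly compatible systems, with $\CM$ a rank one system for $G_{F^+}$, is totally odd, polarized if all its members are. We may and do assume that $\CR$ and $\CM$ have the same field of coefficients.

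When $F$ is totally real the formula $\langle x,y\rangle=B(x,r(c)y)$ matches such pairings with the non-degenerate forms $B$ which have multiplier $\mu$ and satisfy $B(y,x)=\mu(c)B(x,y)$. So condition (3) of theorem \ref{thma} makes $(\CR,\{\mu_\lambda\})$ totally odd, polarized. We also see, by Schur's lemma, that $\mu(c)$ is independent of $c$ if $r$ is irreducible. In restricting such a pair to an imaginary CM field $L$, it is understood that $\mu|_{G_{L^+}}$ is multiplied by the quadratic character of $L/L^+$ if $\mu(c)=1$.

The first lemma is well known.

\begin{lem}\label{sep} If $\CR$ is regular, then $Q_v$ has distinct roots for some $v \notin S$. \end{lem}

\begin{proof}
Take any member $r$ and any $\tau:F \into \barQQ_l$. Let $G$ be the Zariski closure of $r(G_F)$ and let $C$ be the completion of $\barQQ_l$. For each algebraic representation $W$ of $G$, the $\tau$-part of the Hodge--Tate decomposition gives a grading of $W \otimes_{\barQQ_l} C$ with degrees $\HT_\tau(W)$. These gradings are functorial and respect tensor products, so they come from a cocharacter $h:\G_m \to G_C$. (See section 1.4 of \cite{serre}.) The eigenvalues of $h(2)$ are the numbers $2^i$ with $i \in \HT_\tau(r)$, and these are distinct. Thus the discriminant of the characteristic polynomial does not vanish identically on $G$. It is therefore non-zero on a non-empty open subset of $r(G_F)$. By the Chebotarev density theorem this subset contains $r(\Frob_v)$ for some $v \notin S$ prime to $l$.
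\end{proof}

The next lemma is the main point. It concerns a single representation.

\begin{lem}\label{two} Let $(r,\mu)$ be a totally odd, polarized pair over $\barQQ_l$, with $r$ semi-simple and with $r$ and $\mu$ de Rham. Suppose given $\tau:F \into \barQQ_l$, $\sigma \in G_{\Q_l}$, $g \in G_F$ and a de Rham character $\nu$ of $G_F$ such that
\begin{enumerate}
\item the elements of $\HT_\tau(r)$ are distinct, and $\sigma\tau=\tau c$;
\item the eigenvalues $\beta$ of $r(g)$ are distinct, and each satisfies $\beta\,\sigma(\beta)=\nu(g)$;
\item ${}^\sigma r \cong r^\vee \otimes \nu$.
\end{enumerate}
Then $(\rho,\mu)$ is totally odd, polarized for every sub-representation $\rho$ of $r$.
\end{lem}

\begin{proof}
By (1) the irreducible constituents of $r$ are pairwise non-isomorphic, so every sub-representation is the sum of some of them. By (1) and (2), a sub-representation is determined by its $\tau$-Hodge--Tate numbers, and also by the eigenvalues of $g$ on it. Set
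\[ \rho^*=(\rho^c)^\vee \otimes \mu, \qquad \rho^\dagger=({}^\sigma\rho)^\vee \otimes \nu. \]
By \eqref{pairing} and (3) we have $r^* \cong r \cong r^\dagger$. Hence $\rho^*$ and $\rho^\dagger$ are both isomorphic to sub-representations of $r$.

As $\beta$ runs over the eigenvalues of $\rho(g)$, those of $\rho^\dagger(g)$ are the $\nu(g)/\sigma(\beta)=\beta$. Thus $\rho^\dagger \cong \rho$.

Let $a$ and $b$ be the $\tau$-Hodge--Tate numbers of $\mu|_{G_F}$ and $\nu$. As $\sigma^{-1}\tau=\tau c$, the formulae \eqref{transport} give
\[ \HT_\tau(\rho^*)=a-\HT_{\tau c}(\rho), \qquad \HT_\tau(\rho^\dagger)=b-\HT_{\tau c}(\rho). \]
Taking $\rho=r$ shows that $a=b$. So for every $\rho$ we have $\rho^* \cong \rho^\dagger \cong \rho$.

Finally let $W \subset V$ be the space of $\rho$. A pairing as in \eqref{pairing} makes $W^\perp$ a sub-representation with $V/W^\perp \cong \rho^* \cong W$. Since $V$ is multiplicity free, $W$ and $W^\perp$ have no common constituent. Hence $W \cap W^\perp=0$, and the pairing restricts to a non-degenerate symmetric pairing on $W$.
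\end{proof}

We note that $\rho^\dagger \cong \rho$ is not a formal consequence of (3). It fails for $F=\Q$, $r=1 \oplus \epsilon_l^{-1}$ and $\mu=\nu=\epsilon_l^{-1}$. In the proof of lemma 1.6 of \cite{pt} the corresponding isomorphism is read off from the purity of the Frobenius polynomials of $\rho$. At that stage these are not known to have coefficients in a fixed number field, so one needs a reason why $\sigma$ acts on all of them as complex conjugation. The element $g$ supplies one.

\begin{prop}\label{pol} Let $(\CR,\CM)$ be a totally odd, polarized weakly compatible system with $\CR$ regular and $\imath_0$-pure. For every $l$ in a set of primes of positive Dirichlet density, $(\CR,\CM)$ has a member $(r,\mu)$ over $\barQQ_l$ such that $(\rho,\mu)$ is totally odd, polarized for all sub-representations $\rho$ of $r$.
\end{prop}

\begin{proof}
Regard $\barM$ as a subfield of $\C$ via $\imath_0$, and let $w$ be the weight. Choose $v$ as in lemma \ref{sep} and choose $\tau_0:F \into \barM$. Let $E \subset \C$ be any finite Galois extension of $\Q$ containing $M$, $\tau_0F$ and the roots of $Q_v$. By the Chebotarev density theorem, the primes $l$ with $v \nmid l$ which are unramified in $E$ and whose Frobenius class contains complex conjugation have positive density. For such an $l$ there are $j:E \into \barQQ_l$ and $\sigma \in G_{\Q_l}$ with
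\[ \sigma(jx)=j(\overline{x}) \qquad (x \in E). \]
Let $(r,\mu)$ be the member at $j|_M$. We check the hypotheses of lemma \ref{two} with $\tau=j\tau_0$, $g=\Frob_v$ and $\nu=\epsilon_l^{-w}$.

Hypothesis (1) holds because $\CR$ is regular and $F$ is CM. The eigenvalues of $r(g)$ are the $j\alpha$ with $Q_v(\alpha)=0$, and $j\alpha \cdot \sigma(j\alpha)=j(\alpha\overline{\alpha})=q_v^w$. This gives (2). Now let $u \notin S$ be any prime not dividing $l$, and let $\alpha$ run over the roots of $Q_u$, with multiplicity. Their sum lies in $M$, so
\[ \tr {}^\sigma r(\Frob_u) = j\Big(\sum \overline{\alpha}\Big) = j\Big(\sum q_u^w/\alpha\Big) = \tr (r^\vee \otimes \nu)(\Frob_u). \]
As both representations are semi-simple and the Frobenius elements are dense, (3) follows.
\end{proof}

Although we will not need it, if $\CR$ is pure then the conclusion holds for {\em all} members over $\barQQ_l$, for the same primes $l$. Indeed, for any $j:E \into \barQQ_l$ the Frobenius acts on $E$ as the complex conjugation attached to some embedding $E \into \C$, and we can run the proof with that embedding.

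\section{Applications.}\label{apps}

To pass from proposition \ref{pol} to potential automorphy we proceed as in \cite{pt}. Call a totally odd, polarized pair $(\rho,\mu)$ for $G_F$ over $\barQQ_l$ {\em good} if
\begin{itemize}
\item $\rho$ and $\mu$ are de Rham and almost everywhere unramified, and no $\HT_\tau(\rho)$ has a repeated element;
\item $l \geq 2(\dim\rho+1)$ and $\zeta_l \notin F$;
\item $\rho$ is potentially diagonalizable (section 1.4 of \cite{blggt}) at each prime above $l$;
\item $\barrho|_{G_{F(\zeta_l)}}$ is irreducible.
\end{itemize}
The pair is {\em automorphic} if it is isomorphic to $(r_{l,\imath}(\pi), r_{l,\imath}(\chi)\epsilon_l^{1-\dim\rho})$ for some $\imath:\barQQ_l \iso \C$ and some regular algebraic, cuspidal, polarized automorphic representation $(\pi,\chi)$. (See section 2.1 of \cite{blggt}. By theorem 3.13 of \cite{clozel} the choice of $\imath$ does not matter.) A pair of compatible systems is automorphic if one of its members is, in which case they all are.

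We quote the following results from \cite{blggt}. The first two involve no polarization, and the last three concern irreducible representations which are already known to be polarized.

\begin{enumerate}
\item[(I)] (Proposition 5.3.2.) If $\CR$ is a regular weakly compatible system, then for $l$ in a set of Dirichlet density $1$, every irreducible sub-representation $\rho$ of a member of $\CR$ over $\barQQ_l$ has $\barrho|_{G_{F(\zeta_l)}}$ irreducible.
\item[(II)] (Lemma 1.4.3.) If $K/\Q_l$ is finite and unramified, then a crystalline representation of $G_K$ whose Hodge--Tate numbers lie in an interval $[a,a+l-2]$ is potentially diagonalizable.
\item[(III)] (Lemma 2.2.2.) Let $L/F$ be a soluble Galois extension of CM fields, and let $(\rho,\mu)$ be a totally odd, polarized pair for $G_F$ with $\rho|_{G_L}$ irreducible. If the restriction of $(\rho,\mu)$ to $L$ is automorphic, then so is $(\rho,\mu)$.
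\item[(IV)] (Theorem 4.5.1.) Let $F/F_0$ be a finite Galois extension of CM fields and let $\Favoid/F$ be a finite Galois extension. Given finitely many good pairs for $G_F$, not necessarily for the same $l$, there is a finite CM extension $F'/F$, Galois over $F_0$ and linearly disjoint from $\Favoid$ over $F$, over which they all become automorphic and remain irreducible. If $F$ is totally real we can take $F'$ totally real.
\item[(V)] (Theorem 5.5.1.) If $(\rho,\mu)$ is good, then $\rho$ is a member of a weakly compatible system for $G_F$.
\end{enumerate}

Theorem 4.5.1 of \cite{blggt} is stated for imaginary $F_0$, and the form (IV) follows from it in the usual way. Enlarge $\Favoid$ to contain $\zeta_l$ and the field cut out by $\barrho$, for each of the given pairs. The pairs then stay good, and hence irreducible, over any CM extension of $F$ linearly disjoint from $\Favoid$. If $F_0$ is totally real, choose an imaginary quadratic field $K \not\subset \Favoid$ and apply the theorem to $FK/F_0K$ and $\Favoid K$. The resulting field $F''$ is linearly disjoint from $\Favoid$ over $F$. It is Galois over $F_0$, because it is Galois over $F_0K$ and has the further automorphism $c$. If $F$ is imaginary take $F'=F''$. If $F$ is totally real take $F'=(F'')^+$ and use (III).

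\begin{thm}\label{potaut} Let $F/F_0$ be a finite Galois extension of CM fields and let $\Favoid/F$ be a finite Galois extension. Let $(\CR_i,\CM_i)$ be finitely many totally odd, polarized weakly compatible systems for $G_F$, each $\CR_i$ being regular and $\imath_0$-pure for some $\imath_0$ (which may depend on $i$). Then, after enlarging the fields of coefficients, there are decompositions
\[ \CR_i \cong \bigoplus_k \CR_{i,k} \]
into weakly compatible systems for $G_F$, and there is a finite CM extension $F'/F$, with the following properties.
\begin{enumerate}
\item $F'$ is Galois over $F_0$ and linearly disjoint from $\Favoid$ over $F$. It is totally real if $F$ is.
\item Each $(\CR_{i,k},\CM_i)$ becomes automorphic over $F'$, and each $\CR_{i,k}|_{G_{F'}}$ has an irreducible member.
\end{enumerate}
\end{thm}

\begin{proof}
For each $i$, the set of positive density in proposition \ref{pol} and the set of density $1$ in (I) have infinitely many primes in common. Among these choose a prime $l_i \geq 2(\operatorname{rank}\CR_i+1)$ which is unramified in $F$, lies below no prime in the exceptional set of $\CR_i$, and is so large that any two Hodge--Tate numbers of $\CR_i$ differ by at most $l_i-2$. Let $(r_i,\mu_i)$ be the member over $\barQQ_{l_i}$ given by proposition \ref{pol}, and write $r_i=\bigoplus_k \rho_{i,k}$ with the $\rho_{i,k}$ irreducible. By that proposition, (I) and (II), every $(\rho_{i,k},\mu_i)$ is good.

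By (V), $\rho_{i,k}$ is a member of a weakly compatible system $\CR_{i,k}$. Replace the fields of coefficients of $\CR_i$ and the $\CR_{i,k}$ by their compositum in $\barQQ_{l_i}$. Then $\CR_i$ and $\bigoplus_k\CR_{i,k}$ share the member $r_i$. So they have the same Frobenius polynomials at almost all primes, and all their members are isomorphic. Finally apply (IV) to the pairs $(\rho_{i,k},\mu_i)$ to obtain $F'$.
\end{proof}

We turn to $L$-functions. One calls $\CR$ {\em strictly pure} of weight $w$ if, for every finite place $v$, the Frobenius semi-simple Weil--Deligne representation attached to $r_\lambda|_{G_{F_v}}$ is defined over $\barM$, independent of $\lambda$, and pure of weight $w$. Given $\imath:\barM \into \C$ we then obtain a complex Weil--Deligne representation $\phi_v$. If $\CR$ is also regular and $v$ is the infinite place given by $\imath\tau$, the expected parameter $\phi_v$ is the semi-simple representation of $W_{F_v}$ with
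\begin{equation}\label{arch}
\phi_v|_{\C^\times}=\bigoplus_{h \in H_\tau} z^{-h}\,\overline{z}^{\,h-w}
\quad \mbox{and, for real $v$,} \quad
(\det\phi_v)(-1)=(-1)^{nw/2}\det r_\lambda(c_v).
\end{equation}
Here $c_v$ is a complex conjugation at $v$, and $\det\phi_v$ is viewed as a character of $\R^\times$. (Compare section 4.4 of \cite{tate} and section 5.1 of \cite{blggt}.) At most one $h$ equals $w/2$, so these conditions determine $\phi_v$. Its existence in our situation will be seen below. We let $\Lambda(\imath\CR,s)$ and $\epsilon(\imath\CR,s)$ be the products, over all places, of the $L$-factors and $\epsilon$-factors of the $\phi_v$.

We will use local-global compatibility in the following form. (See theorem 2.1.1 of \cite{blggt}, together with \cite{car1}, \cite{car2} and lemme 4.9 of \cite{clozel}.)
\begin{enumerate}
\item[(VI)] Let $K$ be a CM field and let $\pi$ be a regular algebraic, cuspidal, polarizable automorphic representation of $\GL_m(\A_K)$. There is an integer $w$ with the following property, for all $l$ and $\imath$. At a finite place $u$ the parameter $\rec(\pi_u|\det|_u^{(1-m)/2})$ is isomorphic to $\imath\WD(r_{l,\imath}(\pi)|_{G_{K_u}})^{\mathrm{F\text{-}ss}}$, and is pure of weight $w$. At the infinite place given by $\imath\tau$, its restriction to $\C^\times$ is the sum of the $z^{-h}\overline{z}^{\,h-w}$ for $h \in \HT_\tau(r_{l,\imath}(\pi))$.
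\end{enumerate}

\begin{cor}\label{lfn} Let $(\CR,\CM)$ be a totally odd, polarized weakly compatible system for $G_F$, with $\CR$ regular and $\imath_0$-pure of weight $w$. Then $\CR$ is strictly pure of weight $w$. For every $\imath$ the functions $L^S(\imath\CR,s)$ and $\Lambda(\imath\CR,s)$ converge in a right half plane and continue meromorphically to $\C$, and
\[ \Lambda(\imath\CR,s)=\epsilon(\imath\CR,s)\Lambda(\imath\CR^\vee,1-s). \]
\end{cor}

\begin{proof}
This is the standard argument with Brauer's theorem, as in \cite{taylor} and corollary 5.4.3 of \cite{blggt}. Apply theorem \ref{potaut} with $F_0=F$, to get $F'$ and $\CR \cong \bigoplus_k\CR_k$. Let $K$ be any field between $F$ and $F'$ with $\Gal(F'/K)$ soluble. It is a CM field. By (III) each $\CR_k|_{G_K}$ corresponds, via $\imath$, to a cuspidal representation $\pi_k$ of some $\GL_{n_k}(\A_K)$. Let $\Pi_K$ be the isobaric sum of the $\pi_k|\det|^{(1-n_k)/2}$. Looking at the roots of any one $Q_v$, we see that the weight in (VI) is $w$ for every $k$.

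Given a finite place $v$ of $F$, take $K$ to be the decomposition field of a place of $F'$ above $v$. Then $K_u=F_v$ for some $u|v$, so (VI) shows that $\CR$ is strictly pure. Moreover for every $K$ as above and all places $u|v$ we have
\[ \rec(\Pi_{K,u}) \cong \phi_v|_{W_{K_u}}. \]
For finite $v$ this is (VI). For infinite $v$ we have $K_u=F_v$, and $\rec(\Pi_{K,u})$ satisfies \eqref{arch}. The first condition holds by (VI), and the second because the central character of $\Pi_K$ corresponds to $\det r_\lambda|_{G_K}$ under class field theory.

By Brauer's theorem the trivial character of $\Gal(F'/F)$ can be written as
\[ \sum_a m_a \Ind_{\Gal(F'/K_a)}^{\Gal(F'/F)}\psi_a, \]
with the $m_a$ integers, the $\Gal(F'/K_a)$ soluble and the $\psi_a$ one-dimensional. As $L$-functions and global $\epsilon$-factors are invariant under induction,
\[ \Lambda(\imath\CR,s)=\prod_a\Lambda(\Pi_{K_a} \otimes \psi_a,s)^{m_a}, \qquad \epsilon(\imath\CR,s)=\prod_a\epsilon(\Pi_{K_a} \otimes \psi_a,s)^{m_a}, \]
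and likewise for the duals. The continuation and functional equation now follow from those of standard $L$-functions \cite{gj}. Convergence follows from purity, and $L^S$ differs from $\Lambda$ by finitely many meromorphic factors.
\end{proof}

Theorem \ref{thma} is the case of theorem \ref{potaut} and corollary \ref{lfn} in which there is one system and $F=F_0$ is totally real. We finish with theorem \ref{thmb}.

\begin{thm}\label{oneprime} Let $F$ be totally real and let $(\CR,\CM)$ be a totally odd, polarized weakly compatible system for $G_F$, unramified outside $S$, with $\CR$ regular. Write $X-m_v$ for the Frobenius polynomials of $\CM$. Suppose that $\imath_0:\barM \into \C$ takes every Frobenius polynomial of $\CR$ into $\R[X]$, and that for one $v \notin S$ the roots $\alpha$ of $Q_v$ are distinct and satisfy $|\imath_0\alpha|^2=\imath_0m_v$. Then the conclusions of theorem \ref{potaut} and corollary \ref{lfn} hold, for some $w$. In particular $\CR$ is pure.
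\end{thm}

\begin{proof}
Follow the proof of proposition \ref{pol} with this $v$, but take $\nu=\mu$. Hypothesis (1) of lemma \ref{two} holds as before, and (2) holds by our assumption on $Q_v$. As $\sigma$ fixes the traces of Frobenius and $F$ is totally real, we have ${}^\sigma r \cong r \cong r^\vee \otimes \mu$, which is (3). So the conclusion of proposition \ref{pol} holds. The proof of theorem \ref{potaut} made no other use of purity. The proof of corollary \ref{lfn} used it again only to see that the $\pi_k$ have the same weight. This is still true, because the roots of $\imath_0Q_v$ all have the same absolute value.
\end{proof}

\begin{thebibliography}{BLGGT}

\bibitem[BLGGT]{blggt} T.~Barnet-Lamb, T.~Gee, D.~Geraghty and R.~Taylor, {\em Potential automorphy and change of weight}, Ann. of Math. 179 (2014), 501--609.

\bibitem[Ca1]{car1} A.~Caraiani, {\em Local-global compatibility and the action of monodromy on nearby cycles}, Duke Math. J. 161 (2012), 2311--2413.

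\bibitem[Ca2]{car2} A.~Caraiani, {\em Monodromy and local-global compatibility for $l=p$}, Algebra Number Theory 8 (2014), 1597--1646.

\bibitem[Cl]{clozel} L.~Clozel, {\em Motifs et formes automorphes: applications du principe de fonctorialit\'e}, in Automorphic forms, Shimura varieties, and $L$-functions I, Academic Press, 1990, 77--159.

\bibitem[D]{dai} B.~Dai, {\em Irreducibility of polarized automorphic Galois representations of type $G_2$}, arXiv:2611.39157.

\bibitem[FW]{fw} Z.~Feng and D.~Whitmore, {\em Irreducibility of polarized automorphic Galois representations in infinitely many dimensions}, arXiv:2507.22631.

\bibitem[GJ]{gj} R.~Godement and H.~Jacquet, {\em Zeta functions of simple algebras}, Lecture Notes in Math. 260, Springer, 1972.

\bibitem[P]{patrikis} S.~Patrikis, {\em Variations on a theorem of Tate}, Mem. Amer. Math. Soc. 258 (2019), no. 1238.

\bibitem[PT]{pt} S.~Patrikis and R.~Taylor, {\em Automorphy and irreducibility of some $l$-adic representations}, Compos. Math. 151 (2015), 207--229; arXiv:1307.1640.

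\bibitem[S]{serre} J.-P.~Serre, {\em Groupes alg\'ebriques associ\'es aux modules de Hodge--Tate}, Ast\'erisque 65 (1979), 155--188.

\bibitem[Tat]{tate} J.~Tate, {\em Number theoretic background}, in Automorphic forms, representations and $L$-functions, Proc. Sympos. Pure Math. 33, part 2, Amer. Math. Soc., 1979, 3--26.

\bibitem[Tay]{taylor} R.~Taylor, {\em Remarks on a conjecture of Fontaine and Mazur}, J. Inst. Math. Jussieu 1 (2002), 125--143.

\bibitem[X]{xia} Y.~Xia, {\em Irreducibility of automorphic Galois representations of low dimensions}, Math. Ann. 374 (2019), 1953--1986.

\end{thebibliography}

\end{document}
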